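\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bM}{\mathbf M}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cH}{\mathscr H}
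\newcommand{\cR}{\mathscr R}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lepr}{\le_{\mathrm{pr}}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}

\begin{document}

\title{Corrected limits and $\lambda$-mad families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory $\ZF+\DC_{\aleph_1}+$``there is no $\aleph_1$-mad family'' is
equiconsistent with $\ZFC$. The construction works for every successor of a
regular cardinal. This answers a question of Horowitz and Shelah, whose model of
$\ZF+\DC_\lambda+$``there is no $\lambda$-mad family'' needed $\lambda$ to be
supercompact. We use an iteration along a generic well founded partial order,
corrected at limit stages. We also prove in $\ZF$ that a successor cardinal
$\lambda$ with $|{}^{\lambda>}2|=\lambda$ always carries a $\lambda$-mad family.
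\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\noindent\S1\quad Iteration parameters

[\S1A gives the frame and amalgamation. \S1B corrects the limits of increasing
chains.]

\noindent\S2\quad The forcing $\bbP_\bm$

[In \S2A two conditions are merged into one. In \S2B we deduce that two copies
of a new subset of $\lambda$ cannot be forced to be almost disjoint.]

\noindent\S3\quad The main conclusion

[We force with a generic parameter and prove Theorem \ref{main}.]

\noindent\S4\quad When mad families must exist

[We prove Theorem \ref{zf} and list what remains open.]

\section{Introduction}

Our aim is to remove all maximal almost disjoint families on an uncountable
cardinal $\lambda$, keeping $\DC_\lambda$ and using no large cardinals.

\begin{definition}
Let $\lambda$ be regular. A family $\cA\subseteq[\lambda]^\lambda$ is
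\emph{almost disjoint} when any two distinct members have bounded intersection.
It is \emph{$\lambda$-mad} when it is maximal among such families and is not of
cardinality $<\lambda$. (The last demand excludes trivial examples, such as a
partition of $\lambda$ into two unbounded sets.)
\end{definition}

For $\lambda=\aleph_0$ the matter is understood. Mathias \cite{Ma} obtained a
model of $\ZF+\DC$ without mad families from a Mahlo cardinal. T\"ornquist
\cite{To} showed that Solovay's model is such a model. Horowitz and Shelah
\cite{HS1090} then eliminated the inaccessible.

For uncountable $\lambda$, the models in the literature use strong hypotheses.
Horowitz and Shelah removed the analytic $\lambda$-mad families in
\cite{HS1145}, and all $\lambda$-mad families in \cite{HS1168}, where
$\DC_\lambda$ and any prescribed stronger form of dependent choice can be kept.
In both papers $\lambda$ is supercompact. Chan, Jackson and Trang \cite{CJT}
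proved that under $\mathrm{AD}^+$ no regular $\lambda<\Theta$ carries a mad
family; but $\DC_{\aleph_1}$ fails there. Horowitz and Shelah asked for the
consistency strength of each of the following:
\begin{enumerate}
\item[(A)] $\ZF+\DC+$``for some regular $\lambda>\aleph_0$ there is no
$\lambda$-mad family'' (\cite[Question 3(a)]{HS1145}),
\item[(B)] $\ZF+\DC_\lambda+$``there is no $\lambda$-mad family'', for some
$\lambda>\aleph_0$ (the closing question of \cite{HS1168}).
\end{enumerate}
We answer both.

\begin{theorem}\label{main}
Assume $\nu=\nu^{<\nu}\ge\aleph_0$, $\lambda=\nu^+=2^\nu$ and
$2^\lambda=\lambda^+$. Then there is a forcing extension, with the same
cofinalities and no new sequences of ordinals of length $<\nu$, in which:
\begin{enumerate}
\item[(a)] no $\lambda$-mad family is definable from a $\lambda$-sequence of
members of the ground model,
\item[(b)] the class $\bW$ of sets hereditarily definable from
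$\lambda$-sequences of ordinals is a model of $\ZF+\DC_\lambda+$``there is no
$\lambda$-mad family''.
\end{enumerate}
\end{theorem}

\begin{conclusion}\label{equi}
$\ZF+\DC_{\aleph_1}+$``there is no $\aleph_1$-mad family'' is equiconsistent with
$\ZFC$. Hence so are {\rm(A)} and {\rm(B)}.
\end{conclusion}

In the model of \cite{HS1168} we have $|{}^{\lambda>}2|=\lambda$, and in ours we
do not. At a successor cardinal this is unavoidable.

\begin{theorem}[$\ZF$]\label{zf}
If $\lambda$ is the successor of an infinite cardinal and ${}^{\lambda>}2$ can be
mapped one-to-one into $\lambda$, then every almost disjoint family on $\lambda$
extends to a maximal one. In particular there is a $\lambda$-mad family.
\end{theorem}

\begin{discussion}
1) The outline of the proof of \ref{main} is that of \cite{HS1090},
\cite{HS1168}. Suppose a definable almost disjoint family has a member $A$ which
is new over the parameter of the definition. By amalgamation we produce a second
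copy $A'$ of $A$, which also belongs to the family. We then have to force that
$A\ne A'$ and that $A\cap A'$ is unbounded. In \cite{HS1168} the second point
comes from a $\lambda$-complete ultrafilter, and this is the use of
supercompactness.

2) We replace the ultrafilter by a device going back to Mitchell \cite{Mi}; see
also Hamkins \cite{Ha} and Unger \cite{Un}. If a closed forcing comes after a
small one, two conditions of the closed forcing can be merged into one, by
letting a bit of the small generic choose between them. The difficulty is that
$\DC_\lambda$ obliges us to deal with $\nu$ independent iterands at once, and
these have no bit in common.

3) Here we follow the idea of Shelah's corrected iteration \cite{Sh1126},
continued in \cite{HS1204}. There an iteration is described by a parameter,
namely a well founded partial order with further structure. When the obvious
iteration lacks the desired property, one adds scaffolding and passes to a
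sufficiently generic parameter, in which each piece has many copies. Our
scaffolding is added at limit stages. It lets one condition of the small forcing
set a bit for $\nu$ iterands simultaneously, and it leaves every earlier piece of
the iteration unchanged. This correction, \ref{limit}, is the main new point. No
theorem of the papers just mentioned is assumed.
\end{discussion}

\begin{notation}
In a forcing notion, $p\le q$ means that $q$ is the stronger condition, and
$\lessdot$ means complete subforcing. For a partial order $L$ let
$L_{<s}=\{t:t<_Ls\}$ and $L_{\le s}=L_{<s}\cup\{s\}$. A subset $\dot x$ of
$\bbP\times\lambda$ is regarded as the $\bbP$-name of
$\{\alpha:(p,\alpha)\in\dot x$ for some $p$ in the generic set$\}$.
\end{notation}

\section{Iteration parameters}

\subsection*{1A. The frame}

\begin{hypothesis}
1) Until the end of \S3, $\nu$ and $\lambda$ are as in \ref{main}. So $\nu$ is
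regular and $\lambda^\nu=\lambda$. The main case is $\nu=\aleph_0$.

2) We call $N$ \emph{suitable} when $N\prec(\cH(\lambda^{++}),\in)$, $|N|=\nu$,
$\nu+1\subseteq N$ and ${}^{\nu>}N\subseteq N$.
\end{hypothesis}

Each member of $\cH(\lambda^{++})$ belongs to some suitable $N$. If $N$ is
suitable, then its members of cardinality $\le\nu$ are subsets of $N$, and
$N\cap\lambda$ is an ordinal of cofinality $\nu$.

\begin{definition}\label{par}
1) Let $\bM$ be the set of $\bm=(L,<_L,\langle\cR_\xi:\xi<\lambda\rangle)$ such
that:
\begin{enumerate}
\item[(a)] $L\subseteq\lambda^+$, $|L|\le\lambda$, and $<_L$ is a well founded
partial order on $L$ (unrelated to the order of the ordinals),
\item[(b)] $\emptyset\in\cR_\xi\subseteq[L]^{\le\nu}$, and $\cR_\xi$ is closed
under differences and under unions of fewer than $\nu$ sets,
\item[(c)] for $s\in L$ the sets $L_{<s}$ and $L_{\le s}$ are admissible, where
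$u\subseteq L$ is called \emph{admissible} when it is downward closed and
$b\cap u\in\cR_\xi$ whenever $\xi<\lambda$ and $b\in\cR_\xi$,
\item[(d)] there is $y\in\cH(\lambda^{++})$, called a \emph{witness}, such that
if $N$ is suitable, $y\in N$, $\xi\in N\cap\lambda$ and $b\in\cR_\xi$, then
$b\cap N\in N$,
\item[(e)] there is an \emph{exhausting} sequence
$\langle t_\xi:\xi<\lambda\rangle$, which means that $t_\xi\in\cR_\xi$ and each
$s\in L$ belongs to $t_\xi$ for all large enough $\xi$.
\end{enumerate}
We write $L_\bm$ and $\cR_{\bm,\xi}$ when needed.

2) For admissible $u$, let $\bm\rest u$ consist of $u$, the restricted order, and
the families $\{b\in\cR_\xi:b\subseteq u\}$.

3) Let $\bm\le\bn$ mean that $L_\bm$ is admissible in $\bn$ and
$\bm=\bn\rest L_\bm$.
\end{definition}

Clause (d) will give the chain condition, and clause (e) will allow us to merge
conditions. Clearly $\bm\rest u\in\bM$, the relation $\le$ is a partial order,
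and $|\bM|\le(\lambda^+)^\lambda=\lambda^+$.

\begin{claim}\label{ops}
1) If $\bm\in\bM$, then there are $\bn\ge\bm$ and $s\in L_\bn$ with
$(L_\bn)_{<s}=L_\bm$.

2) Assume $\bm_0\le\bm_1$, $\bm_0\le\bm_2$ and
$L_{\bm_1}\cap L_{\bm_2}=L_{\bm_0}$. Let $L_\bn=L_{\bm_1}\cup L_{\bm_2}$, with the
union of the two orders, and let
\[
\cR_{\bn,\xi}=\{b\subseteq L_\bn: b\cap L_{\bm_\ell}\in\cR_{\bm_\ell,\xi}
\text{ for }\ell=1,2\}.
\]
Then $\bn\in\bM$ and $\bm_1,\bm_2\le\bn$. We call $\bn$ the \emph{amalgam}.

3) A permutation $\pi$ of $\lambda^+$ induces an automorphism
$\bm\mapsto\pi(\bm)$ of $(\bM,\le)$.
\end{claim}

\begin{proof}
1) Put a new point $s$ above $L_\bm$, and use the sets $b$ and $b\cup\{s\}$ for
$b\in\cR_{\bm,\xi}$.

2) As $L_{\bm_0}$ is downward closed on both sides, the union of the orders is a
well founded partial order in which each $L_{\bm_\ell}$ is downward closed. If
$b\in\cR_{\bm_1,\xi}$, then
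$b\cap L_{\bm_2}=b\cap L_{\bm_0}\in\cR_{\bm_0,\xi}\subseteq\cR_{\bm_2,\xi}$. So
$\cR_{\bm_1,\xi}\subseteq\cR_{\bn,\xi}$, and similarly for $\bm_2$. This gives
$\bn\rest L_{\bm_\ell}=\bm_\ell$, and clauses (b), (c) follow. The pair of the
two witnesses is a witness. The termwise union of two exhausting sequences, one
for each side, is exhausting.

3) If $y$ is a witness for $\bm$, then $(y,\pi)$ is a witness for $\pi(\bm)$. The
other clauses are clear.
\end{proof}

\subsection*{1B. Correcting the limits}

The plain union of an increasing chain of length $\nu$ may violate clause (e).
So we add a new set to $\cR_\xi$. At stage $i$ we do this only for $\xi\ge i$,
which is what saves clause (d) at stage $\lambda$.

\begin{cc}\label{limit}
The intersection of $\lambda$ dense open subsets of $(\bM,\le)$ is dense.
\end{cc}

\begin{proof}
Let $\bm\in\bM$, and let $\cD_i$ be dense open for $i<\lambda$. By induction on
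$i<\lambda$ we choose $\bm_i\in\bM$, a witness $y_i$ and an exhausting sequence
$\bar t_i=\langle t_{i,\xi}:\xi<\lambda\rangle$ for $\bm_i$. Writing $L_i$ and
$\cR_{i,\xi}$ for the components of $\bm_i$, we demand:
\begin{enumerate}
\item[$(*)_1$] $\bm_0=\bm$, the sequence is increasing, $\bm_{i+1}\in\cD_i$, and
$L_i=\bigcup_{j<i}L_j$ for limit $i$,
\item[$(*)_2$] if $j<i\le\xi$, then $t_{i,\xi}\cap L_j=t_{j,\xi}$,
\item[$(*)_3$] if $\cf(i)=\nu$ and $\xi<i$, then
$\cR_{i,\xi}=\bigcup_{j<i}\cR_{j,\xi}$.
\end{enumerate}
For $i=0$ use any witness and any exhausting sequence.

\smallskip
\noindent\underline{Case 1}: $i=j+1$.

Choose $\bm_i\ge\bm_j$ in $\cD_j$, a witness $y_i$, and an exhausting sequence
$\langle t_\xi:\xi<\lambda\rangle$ for $\bm_i$. Let
$t_{i,\xi}=t_{j,\xi}\cup(t_\xi\setminus L_j)$. This set belongs to $\cR_{i,\xi}$
because $L_j$ is admissible. The sequence $\bar t_i$ is exhausting, and $(*)_2$
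holds.

\smallskip
\noindent\underline{Case 2}: $i$ is a limit ordinal, so $\cf(i)\le\nu$.

Let $L_i=\bigcup_{j<i}L_j$ with the union of the orders. It is well founded, as
each $L_j$ is downward closed in it. Let $t_{i,\xi}=\emptyset$ for $\xi<i$, and
$t_{i,\xi}=\bigcup_{j<i}t_{j,\xi}$ for $\xi\ge i$. Then $(*)_2$ holds for $i$, and
$t_{i,\xi}\cap L_j\in\cR_{j,\xi}$ for all $j<i$ and all $\xi$. Let $\cR_{i,\xi}$
be the set of $b\subseteq L_i$ such that:
\begin{enumerate}
\item[$(\alpha)$] $b\cap L_j\in\cR_{j,\xi}$ for every $j<i$,
\item[$(\beta)$] if $\cf(i)=\nu$, then for some $j<i$ the set $b\setminus L_j$ is
either empty or equal to $t_{i,\xi}\setminus L_j$.
\end{enumerate}
Each such $b$ has cardinality $\le\nu$. If $(\beta)$ holds with $j$, then it holds
with any larger index, so fewer than $\nu$ sets can share the same $j$. Hence
clause (b) of \ref{par} holds.

Next, $\cR_{j,\xi}\subseteq\cR_{i,\xi}$ for $j<i$. Together with $(\alpha)$, this
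shows that $L_j$ is admissible and that the restriction to $L_j$ is $\bm_j$.
Clause (c) follows. Also $t_{i,\xi}\in\cR_{i,\xi}$, the sequence $\bar t_i$ is
exhausting, and $(*)_3$ holds.

For clause (d) let $y_i=(\langle(L_j,y_j):j<i\rangle,\bar t_i)$. Let $N$ be
suitable with $y_i\in N$, and let $\xi\in N\cap\lambda$ and $b\in\cR_{i,\xi}$.
Since $i\subseteq N$, we have $b\cap L_j\cap N\in N$ for every $j<i$. If
$\cf(i)<\nu$, then $b\cap N$ is a union of fewer than $\nu$ such sets, so it
belongs to $N$. If $\cf(i)=\nu$, take $j$ as in $(\beta)$. Then $b\setminus L_j$
is a member of $N$, hence also a subset of $N$. So
$b\cap N=(b\cap L_j\cap N)\cup(b\setminus L_j)\in N$.

\smallskip
Having carried out the induction, let $L_\bn=\bigcup_{i<\lambda}L_i$ with the
union of the orders, and let $\cR_{\bn,\xi}=\bigcup_{i<\lambda}\cR_{i,\xi}$.
Clauses (a)--(c) are clear, and $\bn\rest L_i=\bm_i$. The diagonal sequence
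$\langle t_{\xi,\xi}:\xi<\lambda\rangle$ is exhausting: if $s\in L_j$, then for
all large $\xi>j$ we have $s\in t_{j,\xi}\subseteq t_{\xi,\xi}$.

Lastly, $y=\langle(L_i,y_i):i<\lambda\rangle$ is a witness. Indeed, let $N$ be
suitable with $y\in N$, and let $\delta=N\cap\lambda$. Then $\cf(\delta)=\nu$ and
$N\cap L_\bn\subseteq L_\delta$. If $\xi<\delta$ and $b\in\cR_{\bn,\xi}$, then
$b\cap L_\delta\in\cR_{\delta,\xi}$. By $(*)_3$ this set lies in $\cR_{j,\xi}$ for
some $j<\delta$. As $y_j\in N$, we get $b\cap N=(b\cap L_\delta)\cap N\in N$.

So $\bn\in\bM$ is above $\bm$ and belongs to every $\cD_i$.
\end{proof}

\section{The forcing $\bbP_\bm$}

\subsection*{2A. Definition and merging}

Fix $\bm\in\bM$. We omit the subscript $\bm$ when it is clear.

\begin{definition}
Let $\bbC=\bbC_\bm$ be the set of partial functions $c$ from $\lambda\times L$ to
$\{0,1\}$, ordered by inclusion, such that:
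\begin{enumerate}
\item[(a)] $c$ uses fewer than $\nu$ rows, where row $\xi$ is
$\{\xi\}\times L$,
\item[(b)] $\{s:c(\xi,s)=\ell\}\in\cR_\xi$ for $\xi<\lambda$ and $\ell<2$.
\end{enumerate}
For admissible $u$, let $c\rest u$ be the restriction of $c$ to $\lambda\times u$,
and let $\bbC(u)=\{c\rest u:c\in\bbC\}=\bbC_{\bm\rest u}$.
\end{definition}

\begin{claim}\label{small}
Two members of $\bbC$ are compatible iff their union is a function. The union of
an increasing sequence of length $<\nu$ belongs to $\bbC$. Also
$|\bbC|\le\lambda$, and $\bbC$ satisfies the $\lambda$-c.c.
\end{claim}

\begin{proof}
Only the chain condition needs proof. Let $I$ be an antichain, and let $N$ be
suitable and contain $I$ and a witness for $\bm$. We show that $I\subseteq N$.

Let $c\in I$. By \ref{par}(1)(d) and ${}^{\nu>}N\subseteq N$, we have
$c\cap N\in N$. By elementarity some $c'\in I\cap N$ includes $c\cap N$. As
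$|c'|\le\nu$, we have $c'\subseteq N$, so $c\cup c'$ is a function. Hence
$c=c'\in N$.
\end{proof}

Each $s\in L$ will add an unbounded subset of $\lambda$ which is almost included
in every club added below $s$. Its initial segments are given by $\bbC$-names.

\begin{definition}\label{forcing}
We define $\bbP=\bbP_\bm$ by the following clauses. They form a recursion along
$<_L$, because $\bbP_s$ involves $t$-terms only for $t<_Ls$.
\begin{enumerate}
\item[(a)] An \emph{$s$-term} is a triple $(\gamma,\dot a,\cE)$ such that:
\begin{enumerate}
\item[$(\alpha)$] $\gamma<\lambda$,
\item[$(\beta)$] $\dot a\subseteq\bbC(L_{\le s})\times\gamma$ and
$|\dot a|\le\nu$,
\item[$(\gamma)$] $\cE$ is a set of at most $\nu$ subsets of
$\bbP_s\times\lambda$, each forced by $\bbP_s$ to be closed and unbounded in
$\lambda$.
\end{enumerate}
\item[(b)] A condition is a pair $p=(c^p,h^p)$, where $c^p\in\bbC$, $h^p$ is a
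function with domain in $[L]^{\le\nu}$, and each
$h^p(s)=(\gamma^p_s,\dot a^p_s,\cE^p_s)$ is an $s$-term. We identify $c\in\bbC$
with $(c,\emptyset)$.
\item[(c)] For admissible $u\subseteq v$, let
$p\rest(v,u)=(c^p\rest v,h^p\rest u)$, and let $\bbP(v,u)$ be the set of
conditions of this form. We write $p\rest u$ and $\bbP(u)$ when $v=u$. We write
$p\rest s$ and $\bbP_s$ when $(v,u)=(L_{\le s},L_{<s})$.
\item[(d)] $p\le q$ iff $c^p\subseteq c^q$, $\dom(h^p)\subseteq\dom(h^q)$, and
for each $s\in\dom(h^p)$ we have $\gamma^p_s\le\gamma^q_s$,
$\cE^p_s\subseteq\cE^q_s$ and
\[
q\rest s\Vdash_{\bbP_s}\ \text{``}\dot a^q_s\cap\gamma^p_s=\dot a^p_s
\ \text{ and }\ \dot a^q_s\setminus\gamma^p_s\subseteq\dot E
\ \text{ for every }\dot E\in\cE^p_s\text{''}.
\]
\item[(e)] $h\lepr h'$ means $(\emptyset,h)\le(\emptyset,h')$.
\end{enumerate}
\end{definition}

The demand at $s$ in clause (d) holds automatically when $h^q(s)=h^p(s)$. We use
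this freely.

\begin{claim}\label{basic}
1) The relation $\le$ is a quasi order. The maps $p\mapsto p\rest(v,u)$ preserve
it, and $p\rest(v,u)\le p$.

2) If $p\rest(v,u)\le q\in\bbP(v,u)$, then
\[
q\oplus p=\bigl(c^q\cup c^p,\ h^q\cup(h^p\rest(L\setminus u))\bigr)
\]
is above $p$ and $q$, and its restriction to $(v,u)$ is $q$. Hence
$\bbP(v,u)\lessdot\bbP$. In particular $\bbC\lessdot\bbP$ and
$\bbP_s\lessdot\bbP$.

3) A condition is above $(c,h)$ iff it is above both $c$ and $(\emptyset,h)$. If
$c\subseteq c'$ and $h\lepr h'$, then $(c,h)\le(c',h')$.

4) If $\langle p_i:i<\delta\rangle$ is increasing, $\delta<\lambda$, and
$c=\bigcup_{i<\delta}c^{p_i}\in\bbC$, then the sequence has an upper bound
$(c,h)$. So $\bbP$ is $(<\nu)$-complete and $\lepr$ is $(<\lambda)$-complete.

5) $\bbP_{\bm\rest u}=\bbP_\bm(u)$ for admissible $u$.

6) A permutation $\pi$ of $\lambda^+$ induces isomorphisms
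$\bbP_\bm\to\bbP_{\pi(\bm)}$, also denoted by $\pi$. They commute with
restrictions, and $\pi$ is the identity on $\bbP(u)$ if it is the identity on
$u$.
\end{claim}

\begin{proof}
1) Restriction to $(v,u)$ does not change $q\rest s$ for $s\in u$, so it preserves
the order. Transitivity is proved by induction along $<_L$. If $p\le q\le r$,
then $r\rest s$ is above $q\rest s$. So it forces the statements of
\ref{forcing}(d) for both $(p,q)$ and $(q,r)$, and these imply the statement for
$(p,r)$.

2) The union $c^q\cup c^p$ is a function, because $c^p\rest v\subseteq c^q$. For
$s\in u$, the condition $q\oplus p$ has the same restriction to $s$ and the same
$s$-term as $q$. For $s\notin u$ it has the $s$-term of $p$. So it is above both
conditions, and with part (1) we get $\bbP(v,u)\lessdot\bbP$.

3) Read \ref{forcing}(d), noting that $(\emptyset,h')\le(c',h')$.

4) Let $\dom(h)=\bigcup_i\dom(h^{p_i})$ and
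$h(s)=(\sup_i\gamma^{p_i}_s,\bigcup_i\dot a^{p_i}_s,\bigcup_i\cE^{p_i}_s)$, where
$i$ ranges over the indices for which $h^{p_i}(s)$ is defined. We check the
demand at $s$ by induction along $<_L$. By the induction hypothesis,
$(c,h)\rest s$ is above every $p_j\rest s$. So it forces the statement of
\ref{forcing}(d) for all pairs $(p_i,p_j)$ with $i<j$. The statement for
$(p_i,(c,h))$ follows.

5), 6) By induction along $<_L$, since the $s$-terms and $\bbP_s$ are defined
from $\bm\rest L_{\le s}$ alone.
\end{proof}

The next claim is the purpose of clause (e) in \ref{par}.

\begin{claim}[Merging]\label{merge}
Assume that $u$ is admissible, that $r_0,r_1\ge(\emptyset,h)$, and that
$r_0\rest u=r_1\rest u$. Then there are $c_0,c_1\in\bbC$ and $h^*$ such that:
\begin{enumerate}
\item[(a)] $c_0\rest u=c_1\rest u$,
\item[(b)] $r_\ell\le(c_\ell,h^*)$ for $\ell=0,1$,
\item[(c)] $h\lepr h^*$.
\end{enumerate}
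\end{claim}

\begin{proof}
Let $w=\dom(h^{r_0})\cup\dom(h^{r_1})$, so $|w|\le\nu$. By \ref{par}(1)(e) there
are a row $\xi$ used by neither $c^{r_0}$ nor $c^{r_1}$, and $t\in\cR_\xi$ with
$w\subseteq t$. As $u$ is admissible, $t\setminus u\in\cR_\xi$. Let $c_\ell$
extend $c^{r_\ell}$ by giving the value $\ell$ to $(\xi,s)$ for all
$s\in t\setminus u$. Then $c_\ell\in\bbC$ and (a) holds.

We define $h^*$ with domain $w$, reading any missing term as
$(0,\emptyset,\emptyset)$. For $s\in w$ let
\[
h^*(s)=\bigl(\max\{\gamma^{r_0}_s,\gamma^{r_1}_s\},\ \dot a^*_s,\
\cE^{r_0}_s\cup\cE^{r_1}_s\bigr),
\]
where $\dot a^*_s$ is a $\bbC(L_{\le s})$-name of the following set:
\begin{itemize}
\item $\dot a^{r_\ell}_s$, if $c_\ell\rest L_{\le s}$ is in the generic set,
\item the second component of $h(s)$, if this happens for neither $\ell$.
\end{itemize}
There is no ambiguity. For $s\in u$, the two alternatives $\ell=0,1$ are the
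same. For $s\notin u$ they are incompatible, because $c_0(\xi,s)\ne c_1(\xi,s)$.
By the $\lambda$-c.c.\ we can take $\dot a^*_s$ as in
\ref{forcing}(a)$(\beta)$.

Since $(c_\ell,h^*)\rest s$ forces $\dot a^*_s=\dot a^{r_\ell}_s$, clause (b)
holds.

For (c), let $s\in\dom(h)$. Only the forcing statement in \ref{forcing}(d) needs
checking. Let $H\subseteq\bbP_s$ be generic with $(\emptyset,h^*)\rest s\in H$. If
neither $c_\ell\rest L_{\le s}$ belongs to $H$, then $\dot a^*_s[H]$ is the set
named in $h(s)$, and the statement is trivial. Otherwise let
$c_\ell\rest L_{\le s}\in H$. By \ref{basic}(3) we have
$(c_\ell,h^*)\rest s\in H$, so $r_\ell\rest s\in H$ by (b). Now
$\dot a^*_s[H]=\dot a^{r_\ell}_s[H]$, and the statement holds because
$r_\ell\ge(\emptyset,h)$.
\end{proof}

\begin{claim}\label{reg}
$\bbP$ forces that $\lambda$ is regular.
\end{claim}

\begin{proof}
First note:
\begin{enumerate}
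\item[$(*)$] for any $h$ and any name $\dot\tau$ of an ordinal $<\lambda$, there
are $h^*$ and $\beta<\lambda$ with $h\lepr h^*$ and
$(\emptyset,h^*)\Vdash\dot\tau<\beta$.
\end{enumerate}
[Why? We choose pairwise incompatible $c_i\in\bbC$ and a $\lepr$-increasing
sequence of $h_i$ above $h$, such that $(c_i,h_i)$ decides $\dot\tau$. At stage
$i$ let $h'$ be a $\lepr$-upper bound of $h$ and the earlier $h_j$. If some $c$
is incompatible with all the earlier $c_j$, choose $r\ge(c,h')$ deciding
$\dot\tau$. Then apply \ref{merge} with $u=L$ and $r_0=r_1=r$ to get
$(c_i,h_i)\ge r$. By \ref{small} the process stops at some stage $i<\lambda$,
with $\{c_j:j<i\}$ predense. Let $h^*=h'$. By \ref{basic}(2),(3), a generic set
containing $(\emptyset,h^*)$ contains some $(c_j,h_j)$.]

Now let $(c,h)$ force that $\dot f$ maps $\nu$ into $\lambda$. By $(*)$ and
\ref{basic}(4) there is $h^*$ with $h\lepr h^*$ such that $(c,h^*)$ forces a
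bound on all values of $\dot f$.
\end{proof}

\begin{claim}\label{fast}
If $H\subseteq\bbP$ is generic and $s\in L$, then in $\bV[H]$ there is an
unbounded $x\subseteq\lambda$ such that $x\setminus E$ is bounded for every club
$E\in\bV[H\cap\bbP_s]$.
\end{claim}

\begin{proof}
Let $x$ be the union of the sets $\dot a^p_s[H]$ for $p\in H$ with
$s\in\dom(h^p)$. For such $p$ and $\dot E\in\cE^p_s$, we have
$x\setminus\gamma^p_s\subseteq\dot E[H]$ by \ref{forcing}(d). Every club in
$\bV[H\cap\bbP_s]$ has a name as in \ref{forcing}(a)$(\gamma)$, and the set of
$p$ with this name in $\cE^p_s$ is dense.

To see that $x$ is unbounded, let $\beta<\lambda$ and let $p$ be a condition with
$s\in\dom(h^p)$. By \ref{reg} and \ref{basic}(2), there are $q\ge p\rest s$ in
$\bbP_s$ and $\zeta\ge\max\{\beta,\gamma^p_s\}$ such that $q$ forces $\zeta$ into
every member of $\cE^p_s$. In $q\oplus p$ replace the $s$-term by
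$(\zeta+1,\dot a^p_s\cup\{(\emptyset,\zeta)\},\cE^p_s)$. The result is above $p$
and forces $\zeta\in x$.
\end{proof}

\subsection*{2B. Two copies of a name}

\begin{context}\label{two}
1) Let $u$ be admissible in $\bm$. Let $\pi$ be a permutation of $\lambda^+$
which is the identity on $u$ and satisfies $\pi[L_\bm]\cap L_\bm=u$. Let $\bn$ be
the amalgam of $\bm$ and $\pi(\bm)$ over $\bm\rest u$.

2) For $r_0,r_1\in\bbP_\bm$ with $r_0\rest u=r_1\rest u$, let $[r_0,r_1]$ be the
condition of $\bbP_\bn$ whose restrictions to $L_\bm$ and $\pi[L_\bm]$ are $r_0$
and $\pi(r_1)$.
\end{context}

Every member of $\bbP_\bn$ has this form. Also $[r_0,r_1]\le[r_0',r_1']$ iff
$r_0\le r_0'$ and $r_1\le r_1'$, because each set $(L_\bn)_{\le s}$ lies in one
of the two halves. If $\dot A$ is a $\bbP_\bm$-name, then both $\dot A$ and
$\pi(\dot A)$ are $\bbP_\bn$-names.

\begin{claim}\label{distinct}
If $p\in\bbP_\bm$ forces that $\dot A$ is a subset of $\lambda$ not in
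$\bV[\dot H\cap\bbP_\bm(u)]$, then $[p,p]$ forces $\dot A\ne\pi(\dot A)$.
\end{claim}

\begin{proof}
Let $[r_0,r_1]\ge[p,p]$. Then:
\begin{enumerate}
\item[$(*)$] there are $\zeta<\lambda$ and $r',r''\ge r_0$ with
$r'\rest u=r''\rest u$, such that $r'\Vdash\zeta\in\dot A$ and
$r''\Vdash\zeta\notin\dot A$.
\end{enumerate}
[Why? Suppose not. Let $H\ni r_0$ be generic, and let $B$ be the set of $\zeta$
such that some $r'\ge r_0$ with $r'\rest u\in H$ forces $\zeta\in\dot A$. Then
$B\in\bV[H\cap\bbP_\bm(u)]$ and $\dot A[H]\subseteq B$. So there is
$\zeta\in B\setminus\dot A[H]$. Let $r'$ witness $\zeta\in B$, and let
$r''\in H$ be above $r_0$ and force $\zeta\notin\dot A$. Choose
$q\in\bbP_\bm(u)$ above $r'\rest u$ and $r''\rest u$. Then $q\oplus r'$ and
$q\oplus r''$ are as in $(*)$, a contradiction.]

Choose $r^*\ge(r'\rest u)\oplus r_1$ deciding ``$\zeta\in\dot A$''. Let
$r\in\{r',r''\}$ decide it in the opposite way. Then
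$[(r^*\rest u)\oplus r,\,r^*]$ is above $[r_0,r_1]$ and forces
$\dot A\ne\pi(\dot A)$.
\end{proof}

\begin{cc}\label{meet}
If $p\in\bbP_\bm$ forces that $\dot A$ is an unbounded subset of $\lambda$, then
some condition above $[p,p]$ forces that $\dot A\cap\pi(\dot A)$ is unbounded.
\end{cc}

\begin{proof}
Let $p=(c,h)$, and let $\dot B$ name $\dot A\cap\pi(\dot A)$. Toward a
contradiction, assume that $[p,p]$ forces $\dot B$ to be bounded. By induction on
$i<\lambda$ we choose $h_i$, $c_{i,0}$, $c_{i,1}$ and $\beta_i<\lambda$ such that:
\begin{enumerate}
\item[(a)] $h\lepr h_i$, and $h_j\lepr h_i$ for $j<i$,
\item[(b)] $c_{i,0},c_{i,1}\in\bbC_\bm$ have the same restriction to $u$,
\item[(c)] $q_i=[(c_{i,0},h_i),(c_{i,1},h_i)]$ forces $\dot B\subseteq\beta_i$,
\item[(d)] $q_i$ forces $\dot B\not\subseteq\beta_j$ for every $j<i$.
\end{enumerate}
At stage $i$, let $h'$ be a $\lepr$-upper bound of $h$ and the earlier $h_j$; it
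exists by \ref{basic}(4). As $(c,h')\ge p$, there are $r\ge(c,h')$ and
$\zeta\ge\sup_{j<i}\beta_j$ with $r\Vdash\zeta\in\dot A$. So $[r,r]$ forces
$\zeta\in\dot B$. It is above $[p,p]$, so there are $[r_0,r_1]\ge[r,r]$ and
$\beta_i$ such that $[r_0,r_1]$ forces $\dot B\subseteq\beta_i$. Apply
\ref{merge} to $u,h',r_0,r_1$, and call the result $c_{i,0},c_{i,1},h_i$. Then
$q_i\ge[r_0,r_1]$, so (a)--(d) hold.

Now $\bn\in\bM$, so $\bbC_\bn$ satisfies the $\lambda$-c.c. Hence for some $j<i$
the conditions $[c_{j,0},c_{j,1}]$ and $[c_{i,0},c_{i,1}]$ of $\bbC_\bn$ are
compatible. By (a) and \ref{basic}(3), the condition
\[
\bigl[(c_{j,0}\cup c_{i,0},\,h_i),\ (c_{j,1}\cup c_{i,1},\,h_i)\bigr]
\]
is above both $q_j$ and $q_i$. This contradicts clause (c) for $j$ and clause (d)
for $i$.
\end{proof}

\section{The main conclusion}

\begin{definition}\label{S}
1) Let $\bG\subseteq\bM$ be generic over $\bV$. Let
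$\bbP_*=\bigcup\{\bbP_\bm:\bm\in\bG\}$, where each $\bbP_\bm$ is computed in
$\bV$. Let $\bH\subseteq\bbP_*$ be generic over $\bV[\bG]$, and let
$\bV_*=\bV[\bG][\bH]$.

2) For $\bm\in\bG$ let $\bV_\bm=\bV[\bH\cap\bbP_\bm]$.

3) Let $\bbS=\{(\bm,p):\bm\in\bM,\ p\in\bbP_\bm\}$, where $(\bm,p)\le(\bn,q)$ iff
$\bm\le\bn$ and $p\le q$ in $\bbP_\bn$.
\end{definition}

By \ref{basic}(2),(5) we have $\bbP_\bm\lessdot\bbP_*$ for $\bm\in\bG$, so
$\bH\cap\bbP_\bm$ is generic. The set $\bbS$ is dense in $\bM*\dot\bbP_*$, so
$\bV_*$ is an $\bbS$-generic extension of $\bV$. We turn a $\bbP_\bm$-name into an
$\bbS$-name by replacing each $p$ by $(\bm,p)$. By \ref{ops}(3) and
\ref{basic}(6), every permutation of $\lambda^+$ induces an automorphism of
$\bbS$.

\begin{claim}\label{ext}
1) Forcing with $\bM$ adds no $\lambda$-sequences of members of $\bV$ and
preserves cofinalities. In $\bV[\bG]$, any $\lambda$ members of $\bG$ have an
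upper bound in $\bG$.

2) In $\bV[\bG]$, the forcing $\bbP_*$ satisfies the $\lambda^+$-c.c.

3) Every $\lambda$-sequence in $\bV_*$ of members of $\bV$ belongs to $\bV_\bm$
for some $\bm\in\bG$.

4) $\bV_*$ has the same cofinalities as $\bV$, and the same sequences of ordinals
of length $<\nu$.

5) For every $\bm\in\bG$, some function from $\lambda$ to $\lambda$ in $\bV_*$
eventually dominates all such functions in $\bV_\bm$.
\end{claim}

\begin{proof}
1) The first sentence holds by \ref{limit} and $|\bM|\le\lambda^+$. A set
$Y\subseteq\bG$ of cardinality $\le\lambda$ therefore belongs to $\bV$. By
\ref{limit}, the set of $\bn$ which are above or incompatible with each member of
$Y$ is dense. So it meets $\bG$.

2) Consider $\lambda^+$ conditions. The \emph{support} of $p$ is the set of $s$
occurring in $\dom(h^p)$ or as a second coordinate in $\dom(c^p)$; it has
cardinality $\le\nu$. As $\lambda^\nu=\lambda$, we may assume that the supports
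form a $\Delta$-system with root $e$.

There are at most $\lambda$ possibilities for the restriction of $c^p$ to
$\lambda\times e$. The same holds for
$\langle(\gamma^p_s,\dot a^p_s):s\in e\cap\dom(h^p)\rangle$, because
$|\bbC(L_{\le s})|\le\lambda$. So two of the conditions, say $p$ and $q$, agree on
these data. Both belong to $\bbP_\bm$ for some $\bm\in\bG$. Take $c^p\cup c^q$,
and take all the terms of $p$ and $q$, using $\cE^p_s\cup\cE^q_s$ where both
terms are defined. This is a common upper bound.

3) In $\bV[\bG]$, choose for each $\alpha<\lambda$ a maximal antichain deciding
the $\alpha$-th member of the sequence. By (2), the conditions used and the
values they force form a set of cardinality $\le\lambda$. By (1) this set belongs
to $\bV$, and all its conditions lie in one $\bbP_\bm$ with $\bm\in\bG$.

4) Cofinalities above $\lambda$ are preserved by (1) and (2). For the rest use
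(3), together with \ref{reg} and \ref{basic}(4).

5) By \ref{ops}(1) and genericity, there are $\bn\in\bG$ above $\bm$ and
$s\in L_\bn$ with $L_\bm\subseteq(L_\bn)_{<s}$. Let $x$ be as in \ref{fast} for
$\bn$ and $s$, and let $d(i)=\min(x\setminus(i+1))$. If $f\in\bV_\bm$ maps
$\lambda$ to $\lambda$, then for all large $i$ the ordinal $d(i)$ is closed under
$f$. For such $i$ we have $f(i)<d(i)$.
\end{proof}

\begin{claim}\label{old}
Assume that $\bm_0\in\bG$, that $z\in\bV_{\bm_0}$, and that in $\bV_*$ the set
$\cA=\{A:\varphi(A,z)\}$ is an almost disjoint family on $\lambda$. Then
$\cA\subseteq\bV_{\bm_0}$.
\end{claim}

\begin{proof}
Suppose not, and let $\dot z$ be a $\bbP_{\bm_0}$-name of $z$. By \ref{ext}(3)
there are $(\bm,p)\in\bbS$ with $\bm_0\le\bm$, and a $\bbP_\bm$-name $\dot A$,
such that $(\bm,p)$ forces:
\begin{enumerate}
\item[(a)] $\varphi(-,\dot z)$ defines an almost disjoint family on $\lambda$,
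\item[(b)] $\varphi(\dot A,\dot z)$,
\item[(c)] $\dot A\notin\bV_{\bm_0}$.
\end{enumerate}
Being unbounded, and not being the value of a $\bbP_{\bm_0}$-name from $\bV$, are
absolute between $\bV_\bm$ and $\bV_*$. So $p$ forces both properties of $\dot A$
in $\bbP_\bm$.

Let $u=L_{\bm_0}$, and choose $\pi$ and $\bn$ as in \ref{two}. The automorphism of
$\bbS$ induced by $\pi$ fixes $\dot z$. So $(\pi(\bm),\pi(p))$ forces
$\varphi(\pi(\dot A),\dot z)$. By \ref{distinct} and \ref{meet}, some $q\ge[p,p]$
forces in $\bbP_\bn$ that $\dot A$ and $\pi(\dot A)$ are distinct and have
unbounded intersection.

The condition $(\bn,q)$ is above both $(\bm,p)$ and $(\pi(\bm),\pi(p))$. So it
forces that these two sets belong to the family defined by $\varphi(-,\dot z)$.
This contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use $\bV_*$. The preservation statements are \ref{ext}(4).

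(a) Let $\cA$ be an almost disjoint family of cardinality $\ge\lambda$, definable
from a $\lambda$-sequence $z$ of members of $\bV$. Choose distinct $B_i\in\cA$
for $i<\lambda$. By \ref{ext}(1),(3) there is $\bm\in\bG$ such that $z$ and
$\langle B_i:i<\lambda\rangle$ belong to $\bV_\bm$. By \ref{old} we have
$\cA\subseteq\bV_\bm$.

Let $d$ be as in \ref{ext}(5). Choose $\zeta_i\in B_i$ above both $i$ and $d(i)$,
and let $X=\{\zeta_i:i<\lambda\}$, an unbounded set. For $A\in\cA$ let
$f_A(i)=\sup(A\cap B_i)$ if $B_i\ne A$, and $f_A(i)=0$ otherwise. Then
$f_A\in\bV_\bm$. So for all large $i$ we have $B_i\ne A$ and $\zeta_i>f_A(i)$,
hence $\zeta_i\notin A$. Thus $X\cap A$ is bounded for every $A\in\cA$, and $\cA$
is not maximal.

(b) As usual (compare \cite{So}), $\bW$ is a transitive model of $\ZF$. It is
closed under $\lambda$-sequences from $\bV_*$, because $\lambda$ many defining
parameters can be combined into one. Hence $\bW$ satisfies $\DC_\lambda$ and
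contains every subset of $\lambda$.

Let $\cA$ be a maximal almost disjoint family in $\bW$. Then it is maximal in
$\bV_*$, and it is definable there from a $\lambda$-sequence of ordinals. By (a),
$|\cA|<\lambda$ in $\bV_*$. An enumeration witnessing this belongs to $\bW$, so
$\cA$ is not $\lambda$-mad in $\bW$.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{equi}]
Apply \ref{main} with $\nu=\aleph_0$ over a model of $\ZFC+\mathrm{GCH}$. As $\bW$
is closed under $\lambda$-sequences, $\lambda$ is the $\aleph_1$ of $\bW$. So
$\bW$ satisfies the stated theory, and hence also (A) and (B). Conversely, the
constructible universe of any model of $\ZF$ satisfies $\ZFC$.
\end{proof}

\section{When mad families must exist}

Here we work in $\ZF$. The proof combines Ulam's matrix with the idea, used in
\cite{HS1089}, of letting a member of the family encode the set it is meant to
catch.

\begin{proof}[Proof of Theorem \ref{zf}]
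Let $\lambda=\nu^+$, and let $F:{}^{\lambda>}2\to\lambda$ be one-to-one. Then the
power set of $\nu$ is well orderable. So we can choose functions $e_\zeta$ from
$\nu$ onto $\zeta+1$ for all $\zeta<\lambda$, and $\lambda$ is regular.

Let $x\in[\lambda]^\lambda$ have characteristic function $\chi_x$. By induction on
$\alpha<\lambda$, let $\zeta^x_\alpha$ be the least member of $x$ which is
$\ge F(\chi_x\rest\alpha)$ and is above $\zeta^x_\beta$ for all $\beta<\alpha$.
Let $n^x_\alpha$ be the least $n<\nu$ with
$e_{\zeta^x_\alpha}(n)=F(\chi_x\rest\alpha)$. Let $n(x)$ be the least value which
$n^x_\alpha$ takes for $\lambda$ many $\alpha$, and let
\[
A_x=\{\zeta^x_\alpha:n^x_\alpha=n(x)\}\in[x]^\lambda .
\]
Then:
\begin{enumerate}
\item[$(*)$] if $x\ne y$ and $n(x)=n(y)$, then $A_x\cap A_y$ is bounded.
\end{enumerate}
[Why? A point $\zeta$ of the intersection is $\zeta^x_\alpha=\zeta^y_\beta$ for
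some $\alpha,\beta$ with $n^x_\alpha=n^y_\beta=n(x)$. So
$F(\chi_x\rest\alpha)=e_\zeta(n(x))=F(\chi_y\rest\beta)$. Hence $\alpha=\beta$, and
$\alpha$ is at most the first point where $x$ and $y$ differ.]

Let $\cA_*$ be almost disjoint. By induction on $n<\nu$, let $\cA_n$ be the set
of those $A_x$ with $n(x)=n$ which have bounded intersection with every member of
$\cA_*\cup\bigcup_{m<n}\cA_m$. By $(*)$, the family
$\cA=\cA_*\cup\bigcup_{n<\nu}\cA_n$ is almost disjoint.

For any $x\in[\lambda]^\lambda$, either $A_x\in\cA$, or $A_x$ has unbounded
intersection with a member of $\cA$. As $A_x\subseteq x$, the family $\cA$ is
maximal. For the last assertion, let $\cA_*$ be a partition of $\lambda$ into
$\lambda$ unbounded sets.
\end{proof}

In particular, under $\ZFC+\mathrm{CH}$ some $\aleph_1$-mad family is definable
from a subset of $\omega_1$. So for $\lambda=\aleph_1$, the continuum hypothesis
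must fail in any model of $\ZFC$ satisfying \ref{main}(a).

\begin{problem}
1) What is the strength of (B) when we also require $|{}^{\lambda>}2|=\lambda$?
By \ref{zf} an inaccessible is necessary, and by \cite{HS1168} a supercompact is
sufficient.

2) Can we have $\DC_{\aleph_2}$ and no $\aleph_1$-mad family without large
cardinals?

3) Does the analogue of \ref{main} hold at the successor of a singular cardinal?
\end{problem}

\end{document}
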